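\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{question}{Question}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ld}{ld}
\DeclareMathOperator{\hgd}{hgd}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\TL}{\mathrm{TL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\ff}{\mathbb{F}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\fp}{\mathfrak{p}}

\begin{document}
\title[The Hilbert--Grunwald property]{The Hilbert--Grunwald property and local dimension over arbitrary number fields}
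\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a number field and $G$ a finite group. There are three known obstructions to solving all Grunwald problems for $G$, away from finitely many primes, by specializing one regular $G$-extension of $K(t)$. We prove that for solvable $G$ they are the only obstructions, over every $K$. The same holds for all finite groups over every $K$ which contains no $\zeta_{3p}$ with $p\ge 7$ prime, and whenever $\zeta_{|G|}\in K$. We also determine the local dimension of every finite group over every number field.
\end{abstract}
\maketitle

\section{Introduction and main results}

Let $K$ be a number field and $G$ a finite group. A \emph{Grunwald problem} for $G$ prescribes, at each prime $\fp$ in a finite set $\mathcal S$, a Galois extension of $K_\fp$ whose group is isomorphic to a subgroup of $G$. A \emph{solution} is a $G$-extension of $K$ with these completions. A $G$-extension $E/F$ of function fields over $K$ has the \emph{Hilbert--Grunwald property} if:

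\smallskip
(HG) For some finite set $\mathcal S_0$ of primes, the specializations of $E/F$ at $K$-rational places solve all Grunwald problems with $\mathcal S\cap\mathcal S_0=\emptyset$.
\smallskip

D\`ebes and Ghazi \cite{DG} showed that every $K$-regular extension of $K(t)$ does this for unramified problems. Ramified problems, on the other hand, restrict the group \cite{KLN}. This led K\"onig and Neftin \cite{KN2} to the following question.

\begin{question}\label{q}
For which $K$ and $G$ is there a $G$-extension of transcendence degree $1$ over $K$ satisfying (HG)?
\end{question}

They answered it when $K$ is real and the fields $K(\zeta_p)$, $p$ prime, are pairwise distinct \cite[Theorem 1.1]{KN2}. Under the same cyclotomic hypothesis they treated fields containing $\sqrt{-1}$, assuming that $G$ has a generic extension. This assumption left out the generalized quaternion groups of order at least $32$ \cite[Theorem 1.2]{KN2}. We remove these hypotheses by means of the following notion.

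\begin{defi}
The group $G$ is \emph{$K$-unobstructed} if:
\begin{itemize}
\item[(U1)] every abelian subgroup of $G$ is cyclic;
\item[(U2)] $K(\zeta_q)=K(\zeta_r)$ whenever $q\neq r$ are primes and $G$ has an element of order $qr$;
\item[(U3)] if $K$ has a real embedding, then $G$ has no element of order $4$.
\end{itemize}
\end{defi}

\begin{theorem}\label{thm:main}
Let $K$ be a number field and $G$ a finite group. Assume one of the following:
\begin{itemize}
\item[a)] $G$ is solvable or, more generally, has no composition factor $\PSL_2(p)$ with $p\ge7$ prime;
\item[b)] $K$ contains no $\zeta_{3p}$ with $p\geq 7$ prime;
\item[c)] $\zeta_{|G|}\in K$.
\end{itemize}
Then there is a $K$-regular $G$-extension $E/K(t)$ with the Hilbert--Grunwald property if and only if $G$ is $K$-unobstructed.
\end{theorem}

\begin{remark}
Case b) answers Question \ref{q} for all finite groups over every field not containing $\sqrt{-3}$, in particular over every real field, and over every field of degree less than $12$. It contains Theorems 1.1 and 1.2 of \cite{KN2}, and makes the second one unconditional. Here are some further consequences.

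Every cyclic or generalized quaternion $2$-group has such an extension over every totally imaginary field. This includes $C_8$ over $\qq(\sqrt{-7})$, where no generic extension exists. The group $C_n$ has such an extension exactly when the fields $K(\zeta_p)$, $p\mid n$, coincide and, for real $K$, $4\nmid n$; cf.\ \cite[Theorem 4.6]{KN2}. Thus $C_{21}$ occurs over the real field $\qq(\zeta_{21}+\zeta_{21}^{-1})$. The binary tetrahedral and octahedral groups occur exactly when $\zeta_3\in K$, and $\SL_2(5)$ occurs exactly when $\zeta_{15}\in K$.
\end{remark}

Question \ref{q} is related to two invariants introduced in \cite{KN1}. The \emph{Hilbert--Grunwald dimension} $\hgd_K(G)$ is the least $d$ for which finitely many $G$-extensions (of \'etale algebras) of transcendence degree at most $d$ jointly satisfy (HG). For the \emph{local dimension} $\ld_K(G)$, one asks only that, for almost all $\fp$, their specializations over $K_\fp$ include all Galois extensions of $K_\fp$ with group embedding into $G$. For $G\ne1$ one has $1\le\ld_K(G)\le\hgd_K(G)$, and $\ld_K(G)\le2$ by \cite{KN1}. The value of $\ld_K(G)$ was found in \cite[Theorem 4.1]{KN2} for the real fields mentioned above. We determine it in general.

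\begin{theorem}\label{thm:ld}
Let $K$ be any number field and $G\neq 1$ any finite group. Then $\ld_K(G)=1$ if $G$ is $K$-unobstructed, and $\ld_K(G)=2$ otherwise.
\end{theorem}

In particular, $\ld_K(G)=1$ and $\hgd_K(G)=1$ are equivalent in the situation of Theorem \ref{thm:main}. We do not prove this equivalence in all cases. What remains open is the existence of $E/K(t)$ for $K$-unobstructed groups with a composition factor $\PSL_2(p)$, $p\ge7$, when $K$ contains $\zeta_\ell$ for all primes $\ell\mid p^3-p$ but does not contain $\zeta_{p^3-p}$; see Theorem \ref{thm:strong}.

The necessity of (U1) is due to \cite{KLN,KN1}, and that of (U2) and (U3) to \cite[Lemmas 3.2 and 3.3]{KN2}. Our contribution is the converse. In Section \ref{sec:ld} we replace the primes of $K$ by single elements $\sigma$ of its absolute Galois group, construct a suitable branch point over the fixed field of each $\sigma$, and conclude by compactness. This gives Theorem \ref{thm:ld}.

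To place these branch points on a rational curve, \cite{KN2} uses generic extensions \cite{Sa}. For groups satisfying (U1), these have been constructed under cyclotomic hypotheses (see, e.g., \cite{Ka,KZ}), but they do not always exist. In Section \ref{sec:wg} we show that a weaker property suffices, and establish it along the Suzuki--Zassenhaus classification. The hardest case is that of the generalized binary octahedral groups. There we combine Serre's formula for trace forms \cite{Se1}, Poncelet's porism for self-polar triangles, and an idea from Koibaev's work on overgroups of nonsplit tori \cite{Ko}.

\section{Preliminaries}

\subsection{Torsors}\label{sec:torsors}
Write $\Gamma_F$ for the absolute Galois group of a field $F$, and $\chi\colon\Gamma_K\to\hat\zz^\times$ for the cyclotomic character. The set $H^1(F,G)$ of $G$-torsors over $F$ consists of the homomorphisms $\Gamma_F\to G$ up to conjugation. For a $G$-torsor $Z\to Y$ and $y\in Y(F)$, let $Z_y\in H^1(F,G)$ be the fiber.

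We repeatedly use two facts about a complete discretely valued field $F$. The map $y\mapsto Z_y$ is locally constant for the valuation topology, by Krasner's lemma. If $Y$ is smooth and geometrically irreducible, every nonempty open subset of $Y(F)$ is Zariski dense.

One may also state Grunwald problems by prescribing classes in $H^1(K_\fp,G)$, rather than just fields. Our constructions solve these finer problems, while our obstructions apply already to fields. The theorems therefore hold with either convention.

\subsection{Tame triples and germs}
By a \emph{Frobenius} at a finite prime $\fp$ we mean a lift $\varphi\in\Gamma_{K_\fp}\le\Gamma_K$ of the residual Frobenius, for some embedding $\overline K\to\overline{K}_\fp$. The tame quotient of $\Gamma_{K_\fp}$ is generated by $\varphi$ and a generator $\tau$ of inertia, with the relation $\varphi\tau\varphi^{-1}=\tau^{N\fp}$. For $\fp\nmid|G|$, a homomorphism $\Gamma_{K_\fp}\to G$ is thus given by the images $(x,y)$ of $(\tau,\varphi)$, subject to $yxy^{-1}=x^{\chi(\varphi)}$. It is ramified if and only if $x\ne1$. Accordingly, we consider the compact space of \emph{tame triples}
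\[
\mathcal T=\{(\sigma,x,y)\in\Gamma_K\times G\times G:\ x\ne1,\ yxy^{-1}=x^{\chi(\sigma)}\}.
\]

For $K\subseteq M\subseteq\overline K$ we have $\Gamma_{M((s))}=\hat\zz(1)\rtimes\Gamma_M$, where $\Gamma_M$ fixes a compatible system of roots of $s$. Fix a generator of $\hat\zz(1)$. A homomorphism $\Gamma_{M((s))}\to G$ is then a pair $(g,\phi)$, consisting of $g\in G$ and a homomorphism $\phi\colon\Gamma_M\to G$ with
\[
\phi(\sigma)g\phi(\sigma)^{-1}=g^{\chi(\sigma)}\qquad(\sigma\in\Gamma_M).
\]
We call it a \emph{germ} over $M$. It \emph{covers} $(\sigma,x,y)\in\mathcal T$ if $\sigma\in\Gamma_M$ and, after simultaneous conjugation of $x$ and $y$,
\[
x\in\langle g\rangle,\qquad y\in\langle g\rangle\phi(\sigma).
\]
If $M$ is a number field, the covered triples form an open subset of $\mathcal T$.

\subsection{Local behavior of specializations}
Let $Z\to U$ be a $G$-torsor over a smooth $K$-curve with smooth compactification $C$. Each of the finitely many $b\in (C\setminus U)(\overline K)$ gives a germ $(g_b,\phi_b)$ over $K(b)$, once a uniformizer $s$ at $b$ is chosen. We call these the \emph{germs of $Z$}. The following is a version for torsors of the specialization theorems of \cite{Be} and \cite[Section 4]{KLN}.

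\begin{prop}\label{prop:spec}
For almost all $\fp$, and every Frobenius $\varphi$ at $\fp$, a ramified class $(x,y)\in H^1(K_\fp,G)$ is the fiber of $Z$ at a point of $U(K_\fp)$ if and only if some germ of $Z$ covers $(\varphi,x,y)$.
\end{prop}
\begin{proof}
Put $n=|G|$. After discarding finitely many primes, we may assume that $\fp\nmid n$, that $C$ has a smooth proper model with \'etale boundary, that the chosen uniformizers are local equations of the boundary, and that $Z$ extends to a torsor off the boundary. A point of $U(K_\fp)$ with ramified fiber then has the same reduction as a unique boundary point $b$. This point is $K_\fp$-rational; equivalently, $\varphi\in\Gamma_{K(b)}$.

For such $b$, the completed local ring at its reduction is $\mathcal O_\fp[[s]]$. By Abhyankar's lemma \cite[XIII, \S5]{SGA}, the torsor over $\mathcal O_\fp[[s]][1/s]$ splits after adjoining $s^{1/n}$ and an unramified extension of $\mathcal O_\fp$. So it is given by a homomorphism $\mu_n\rtimes\hat\zz\to G$. Pulling back to $K_\fp((s))$ shows that the two generators map to $g_b$ and $\phi_b(\varphi)$. The fiber at $s=s_0$ is the composite with the map $\Gamma_{K_\fp}\to\mu_n\rtimes\hat\zz$ defined by a Kummer cocycle of $s_0$. Every cocycle with values in $\mu_n$ arises from some $s_0\ne 0$ of positive valuation, and the values of a cocycle at $\tau$ and $\varphi$ are arbitrary. Hence the fibers near $b$ are exactly the pairs $(g_b^a,\,g_b^c\phi_b(\varphi))$ with $a,c\in\zz$.
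\end{proof}

\begin{lemma}\label{lem:hg}
Let $U\subseteq\pp^1_K$ be open, and let $Z\to U$ be a $G$-torsor whose germs cover $\mathcal T$. Then $Z$ defines a $K$-regular $G$-extension of $K(t)$ satisfying {\rm(HG)}.
\end{lemma}
\begin{proof}
Since the triples $(1,x,1)$ are covered, the geometric monodromy group meets every conjugacy class of $G$. By Jordan's lemma it equals $G$, so the extension is regular. For almost all $\fp$, every ramified class in $H^1(K_\fp,G)$ is a fiber by Proposition \ref{prop:spec}. So is every unramified class, because the corresponding twist of $Z$ has a $K_\fp$-point by the Weil bound and Hensel's lemma, as in \cite{DG}.

Given a Grunwald problem at such primes, add unramified conditions at further primes so that every conjugacy class of $G$ occurs as a Frobenius class. Weak approximation gives $t_0\in U(K)$ meeting all the conditions. The fiber at $t_0$ has group $G$, again by Jordan's lemma.
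\end{proof}

The next lemma is Saltman's approximation argument \cite[Theorem 5.9]{Sa}.

\begin{lemma}\label{lem:interp}
Let $Z\to Y$ be a $G$-torsor, with $Y$ open in an affine space over $K$. Let $y_j\in Y(M_j((s)))$ be finitely many points, where the $M_j\subset\overline K$ are finite over $K$. Then there are a dense open $U\subseteq\pp^1_K$ and a morphism $U\to Y$ such that the germs of the pullback of $Z$ include all $Z_{y_j}$.
\end{lemma}
\begin{proof}
Write $M_j=K(b_j)$ with the $b_j$ pairwise nonconjugate. The completion of $K(t)$ at $b_j$ is $M_j((s))$, with $s=t-b_j$. Approximate the $y_j$ simultaneously by a point of $Y(K(t))$, and remove the $b_j$ from its domain of definition.
\end{proof}

\section{The three obstructions determine the local dimension}\label{sec:ld}

\subsection{Necessity}
We include a short proof of the known obstructions.

\begin{prop}[\cite{KLN,KN1,KN2}]\label{prop:nec}
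If $\ld_K(G)\le1$, then $G$ is $K$-unobstructed.
\end{prop}
\begin{proof}
The given extensions define finitely many $G$-torsors over smooth curves. The residue extensions at the omitted points are unramified at almost all primes, and may be ignored.

Let $(\sigma,x,y)\in\mathcal T$. By Chebotarev's theorem there are infinitely many $\fp$ with a Frobenius $\varphi$ in any given neighborhood of $\sigma$. For almost all of them, the extension of $K_\fp$ cut out by $(x,y)$ is a specialization. So some fiber $(x',y')$ has the same kernel as $(x,y)$. Taking the neighborhood small and applying Proposition \ref{prop:spec}, we get $g,h\in G$ with
\[
x'\in\langle g\rangle,\qquad y'\in\langle g\rangle h,\qquad hgh^{-1}=g^{\chi(\sigma)},
\]
where $h$ is the image of $\sigma$ under a continuous homomorphism. Moreover $x\mapsto x'$, $y\mapsto y'$ defines an isomorphism $\langle x,y\rangle\cong\langle x',y'\rangle$.

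(U1) Take $\sigma=1$ and any commuting $x\ne1$ and $y$. Then $h=1$, so $\langle x,y\rangle$ is cyclic.

(U2) Let $x$ and $y$ commute and have orders $r$ and $q$, and suppose $\zeta_q\notin K(\zeta_r)$. Choose $\sigma$ fixing $\zeta_r$ but not $\zeta_q$, and replace it by its prime-to-$q$ part. Then $h$ has order prime to $q$. Hence $y'\in\langle g\rangle$, and so $h\in\langle g\rangle$. Now $q$ divides the order of $g$ and $g=g^{\chi(\sigma)}$, which contradicts the choice of $\sigma$. By symmetry, $K(\zeta_q)=K(\zeta_r)$.

(U3) Let $\sigma$ be a complex conjugation, let $y$ have order $4$, and put $x=y^2$. Then $h^2=1$ and $h$ inverts $g$. Thus $y'^2=1$, a contradiction.
\end{proof}

\subsection{Sufficiency}
For $\sigma\in\Gamma_K$, let $k_\sigma\subseteq\overline K$ be its fixed field, and put $F_\sigma=k_\sigma((s))$.

\begin{lemma}\label{lem:key}
If $G$ is $K$-unobstructed, every $(\sigma,x,y)\in\mathcal T$ is covered by a germ over $k_\sigma$.
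\end{lemma}
\begin{proof}
Let $\Pi$ be the set of primes dividing the supernatural order of the procyclic group $\Gamma_{k_\sigma}$, and put $u=\chi(\sigma)$. Write $y=y'h$, where $h$ is the $\Pi$-part of $y$ and $y'$ is its prime-to-$\Pi$ part. For $\ell\in\Pi$, the Artin--Schreier theorem shows that the $\ell$-Sylow subgroup of $\Gamma_{k_\sigma}$ is $\zz_\ell$, unless it has order $2$, in which case $K$ has a real embedding. By (U3), there is therefore a homomorphism $\phi\colon\Gamma_{k_\sigma}\to G$ with $\phi(\sigma)=h$.

The element $y$ acts on $\langle x\rangle$ as $u$, which is a $\Pi$-element. So $y'$ centralizes $x$, and by (U1) we have $\langle x,y'\rangle=\langle g\rangle$ for some $g$. It remains to check that $hgh^{-1}=g^u$. Since $hxh^{-1}=x^u$ and $h$ commutes with $y'$, this amounts to $y'^u=y'$.

Let $q$ and $r$ be primes dividing the orders of $y'$ and $x$, respectively. Both divide the order of $g$, so $K(\zeta_q)=K(\zeta_r)$ by (U2). Suppose that some prime $\ell$ divides the order of $\sigma$ on this field, which is the order of $u$ modulo $r$. As $y$ acts on $\langle x\rangle$ by $u$, the prime $\ell$ divides the order of $y$. So does $q$, whence $K(\zeta_\ell)=K(\zeta_q)$. This is impossible, because $[K(\zeta_\ell):K]<\ell$.

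Thus $u\equiv1\pmod q$. Modulo any power of $q$, the order of $u$ is then a power of $q$. Since $q\notin\Pi$, this order is $1$. Hence $y'^u=y'$, and $(g,\phi)$ is the required germ.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ld}]
By Proposition \ref{prop:nec} and the bound $\ld_K(G)\le2$ of \cite[Main Theorem]{KN1}, it suffices to show that $\ld_K(G)\le1$ for $K$-unobstructed $G$. A torsor over $k_\sigma$ descends to a finite extension of $K$ inside $k_\sigma$, and hence so does a germ. By Lemma \ref{lem:key} and compactness, $\mathcal T$ is covered by finitely many germs $\rho_j$ over number fields $M_j$.

Embed $G$ in $S_N$. Every $S_N$-torsor over an extension of $K$ is a fiber of the splitting torsor over the space of monic separable polynomials of degree $N$. By Lemma \ref{lem:interp}, there is an $S_N$-torsor $Z\to U\subseteq\pp^1_K$ whose germs include the $\rho_j$, as well as the germs $(g,1)$ over $K(\zeta_{N!})$ for all $g\in S_N$. The latter force $Z$ to be geometrically connected.

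As $\rho_j$ takes values in $G$, the corresponding $M_j((s))$-point of $U$ lifts to a point of $Z/G$ at which the $G$-torsor $Z\to Z/G$ has fiber $\rho_j$. So the $\rho_j$ are germs of this $G$-torsor. For almost all $\fp$, its fibers include all ramified classes by Proposition \ref{prop:spec}, and all unramified classes as in Lemma \ref{lem:hg}.
\end{proof}

\section{Weakly generic families}\label{sec:wg}

\subsection{Definition and reduction steps}

\begin{defi}
The group $G$ is \emph{weakly generic} over $K$ if there is a $G$-torsor over a smooth $K$-rational variety $Y$ such that $Y(F_\sigma)\to H^1(F_\sigma,G)$ is surjective for all $\sigma\in\Gamma_K$. We call this torsor a \emph{weakly generic family}.
\end{defi}

By \S\ref{sec:torsors}, the image of $Y(F_\sigma)$ does not change when $Y$ is replaced by a dense open subset. We shrink $Y$ without further comment.

\begin{prop}\label{prop:wg}
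If $G$ is $K$-unobstructed and weakly generic over $K$, then some $K$-regular $G$-extension of $K(t)$ satisfies {\rm(HG)}.
\end{prop}
\begin{proof}
Take $Y$ open in an affine space. By Lemma \ref{lem:key}, each tame triple with first entry $\sigma$ is covered by the fiber at some point of $Y(F_\sigma)$. By Krasner's lemma we may take its coordinates to be Laurent polynomials. The point is then defined over $M((s))$ for a number field $M\subseteq k_\sigma$, and its fiber over $M((s))$ still covers the triple. Finitely many such germs cover $\mathcal T$. Now apply Lemmas \ref{lem:interp} and \ref{lem:hg}.
\end{proof}

We recall two facts on lattices. For a finite group $\Delta$, every finite $\Delta$-module $\hat A$ has a \emph{flasque resolution} $0\to\hat P\to\hat S\to\hat A\to0$, where $\hat P$ is a permutation lattice and $\hat S$ is a flasque lattice \cite[Lemma 0.6]{CTS}. The restriction of a flasque lattice to a cyclic subgroup is a direct summand of a permutation lattice \cite{EM}. So the dual torus $S$ has $H^1(F,S)=0$ whenever $\Gamma_F$ acts through a cyclic subgroup of $\Delta$.

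\begin{lemma}\label{lem:twist}
Let $A$ be a cyclic normal subgroup of $G$ whose $2$-Sylow subgroup is central in $G$. Let $Z\to Y$ be a $G$-torsor over a smooth $K$-rational variety. Suppose that $Y(F_\sigma)$ and $H^1(F_\sigma,G)$ have the same image in $H^1(F_\sigma,G/A)$ for all $\sigma$. Then $G$ is weakly generic. In particular, $G$ is weakly generic if $G=A\rtimes G_1$ with $G_1$ weakly generic.
\end{lemma}
\begin{proof}
Let $A'$ be the group scheme over $Y$ obtained by twisting $A$ by $Z$. For each prime $\ell$, the group $\pi_1(Y)$ acts on the character group $\hat A_\ell$ of the $\ell$-part of $A'$ through $\Delta_\ell=\Aut(\hat A_\ell)$. Choose a flasque resolution over each $\Delta_\ell$. Dualizing and taking the product gives an exact sequence $1\to A'\to S\to P\to1$ over $Y$. The generic fiber of $P$ is a quasi-trivial torus, so the total space $P$ is $K$-rational. Twist the pullback of $Z$ to $P$ by the $A'$-torsor $S\to P$.

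Let $y\in Y(F_\sigma)$. The image of $\Gamma_{F_\sigma}$ in $\Delta_\ell$ is cyclic. Indeed, $\Delta_\ell$ itself is cyclic for odd $\ell$, while for $\ell=2$ the action is cyclotomic and factors through $\Gamma_{k_\sigma}$. Hence $H^1(F_\sigma,S_y)=0$, and $P_y(F_\sigma)\to H^1(F_\sigma,A'_y)$ is onto. The twists of $Z_y$ by $H^1(F_\sigma,A'_y)$ are all the classes with the same image as $Z_y$ in $H^1(F_\sigma,G/A)$ \cite[I, \S5.5]{Se2}. So the new torsor is a weakly generic family.

For the last assertion, let $Z$ be induced from a weakly generic family for $G_1$.
\end{proof}

\subsection{Generalized quaternion groups}

\begin{prop}\label{prop:quat}
Generalized quaternion $2$-groups are weakly generic over every totally imaginary number field.
\end{prop}
\begin{proof}
Let $Q$ be generalized quaternion of order $2n$, where $n\ge4$ is a power of $2$. The field $L=\qq(\zeta_n+\zeta_n^{-1})$ is cyclic of degree $r=n/4$ over $\qq$. Its Galois group is generated by the restriction $\rho$ of $\zeta_n\mapsto\zeta_n^5$, an automorphism which fixes $i=\sqrt{-1}$.

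Let $\mathbb H=\qq(i)\oplus\qq(i)j$ be Hamilton's quaternion algebra, and let $T_0\subset\SL_1(\mathbb H)$ be the norm one torus of $\qq(i)$. Put
\[
\mathcal H=\Res_{L/\qq}\SL_1(\mathbb H)_L,\qquad T=\Res_{L/\qq}(T_0)_L,\qquad N=T\cup Tj.
\]
The automorphism $\rho$ acts on these groups and fixes $j$. Since $j^2=-1$, the rule $t\mapsto t^5$, $tj\mapsto t^5j$ defines an endomorphism $\psi$ of $N$. Let
\[
\tilde Q=\{\nu\in N:\rho(\nu)=\psi(\nu)\}=M\cup Mj,\qquad M=\tilde Q\cap T.
\]
Geometrically, $T=\Gm^r$ and $\rho$ is the cyclic shift. So $M$ is cyclic of order $5^r-1$, which is $n$ times an odd number. The rational point $\zeta_n\in T(\qq)$ generates the $2$-part of $M$. Therefore $\tilde Q=M_{\rm odd}\rtimes Q$, where $Q=\langle\zeta_n,j\rangle$ is constant. Also, $\nu\mapsto\rho(\nu)\psi(\nu)^{-1}$ induces a bijection $N/\tilde Q\to T$ on geometric points, since it restricts to an isogeny of $T$.

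We claim that $\mathcal H/\tilde Q$ is rational. For $g=a+bj\in\mathcal H$ with $a,b$ invertible, put $\kappa(g)=a\bar b/(\bar ab)\in T$. We have $\kappa(gt)=t^4\kappa(g)$ for $t\in T$, and $\kappa(gj)=\kappa(g)^{-1}$. In other words, $\kappa(g\nu)=\nu^{-1}\kappa(g)\psi(\nu)$ for $\nu\in N$. Define $\pi\colon\mathcal H\dashrightarrow\mathcal H$ by $\pi(g)=\rho(g)\kappa(g)^{-1}g^{-1}$. Then
\[
\pi(g\nu)=\rho(g)\cdot\rho(\nu)\psi(\nu)^{-1}\cdot\kappa(g)^{-1}g^{-1}.
\]
Hence $g\mapsto(gN,\pi(g))$ is a birational map from $\mathcal H/\tilde Q$ to the irreducible variety
\[
I=\{(gN,A)\in\mathcal H/N\times\mathcal H:\ A\in\rho(g)Tg^{-1}\}.
\]
Geometrically, $\mathcal H=\SL_2^r$, and a coset $gT$ is a family, indexed by $m\in\zz/r$, of ordered pairs of distinct lines in the plane. The condition on $A=(A_m)$ says that $A_m$ carries the $m$-th pair to the $(m+1)$-st. Such a family is determined by its first pair, which must be a pair of eigenlines of $A_r\cdots A_1$. For general $A$ there are thus exactly two such cosets, and $j$ interchanges them. So $I\to\mathcal H$ is birational. Finally, $\mathcal H$ is rational, being a Weil restriction of a quadric with a rational point. This proves the claim.

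If $K$ is totally imaginary, then $\Gamma_{k_\sigma}$ is torsion-free and procyclic, so $\Br(k_\sigma)=0$. Hence $\mathbb H$ splits over $F_\sigma$, and $H^1(F_\sigma,\mathcal H)=1$. Every $\tilde Q$-torsor over $F_\sigma$ is therefore a fiber of $\mathcal H\to\mathcal H/\tilde Q$. Pushing this torsor forward along the split surjection $\tilde Q\to Q$ gives a weakly generic family.
\end{proof}

\subsection{Generalized binary tetrahedral and octahedral groups}
In this subsection $\zeta_3\in K$, and all fields contain $K$. We identify $\zz/3$ with $\mu_3$, and note that $-1=\zeta_3^2+\zeta_3^4$ is a sum of two squares. Let $O_1=\widehat{S}_4$ be the binary octahedral group. For $n=3^i$, $i\ge1$, put $D_n=\zz/n\rtimes\{\pm1\}$ and
\[
O_i=O_1\times_{S_3}D_n,\qquad T_i=\SL_2(3)\times_{\zz/3}\zz/n.
\]

\begin{prop}\label{prop:oct}
If $\zeta_3\in K$, then $T_i$ and $O_i$ are weakly generic over $K$ for all $i\ge1$.
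\end{prop}

The difficulty is to parametrize enough $S_3$-torsors which lift both to $O_1$ and to $D_n$. We begin by describing the two lifting conditions.

For $d\in F^\times$, put $F'=F[\sqrt d]$, and let $(\zz/n)_d$ be the corresponding quadratic twist of $\zz/n$. Then $H^1(F,(\zz/n)_d)$ classifies the $D_n$-torsors whose quadratic quotient is identified with $F'$. For $v\in F'^\times$, let $[v]\in H^1(F,(\zz/3)_d)$ be the corestriction of its Kummer class. Restriction to $F'$ is injective on this group, and sends $[v]$ to the Kummer class of $v/\bar v$.

The reflection representation of $S_4$ acts on the form $\langle1,1,1\rangle$ by signed permutation matrices. Let $q_\xi$ be the twist of this form by $\xi\in H^1(F,S_4)$. The quartic algebra of $\xi$ has trace form $\langle1\rangle\perp q_\xi$. If its discriminant is $d$, then by Serre's formula \cite{Se1} the obstruction to lifting $\xi$ to $O_1$ is
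\[
w_2(q_\xi)+(2,d)+(d,d)=w_2(q_\xi)+(-2,d).
\]
The term $(d,d)$ is present because transpositions lift to elements of order $4$. Ternary forms are classified by their determinant and $w_2$, and $(-2,-2)=(-1,-1)=0$. Hence
\begin{equation}\label{eq:lift}
\xi\text{ lifts to }O_1\iff q_\xi\cong q_d:=\langle1,-2,-2d\rangle.
\end{equation}
For example, this holds for the algebra
\begin{equation}\label{eq:ex}
F[\sqrt{-d}]\times F[\sqrt{-1}],
\end{equation}
whose trace form is $\langle2,-2d,2,-2\rangle\cong\langle1\rangle\perp q_d$.

Let $\tilde W_d$ be the variety of isometries $\langle1,1,1\rangle\to q_d$, and put $W_d=\tilde W_d/S_4$. An $F$-point of $W_d$ is an $S_4$-torsor $\xi$ together with an isometry $q_\xi\cong q_d$. The function $1/(2\det)$ on $\tilde W_d$ is a square root of $d$, on which $S_4$ acts by the sign. So the $S_3$-quotient of $\xi$ defines a map
\[
z\colon W_d(F)\to H^1(F,(\zz/3)_d).
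\]
It vanishes exactly when the image of $\xi$ is a $2$-group. The group $\SO(q_d)$ acts on $W_d$, transitively on geometric points, and $\SO(q_d)(F)$ preserves $z$.

The quotient $\tilde W_d/(S_4\times\{\pm1\})$ is the variety of \emph{self-polar triangles}, that is, of unordered triples in $\pp^2$ given by orthogonal bases for $q_d$. Thus $W_d$ parametrizes self-polar triangles with an \emph{orientation}, meaning an isomorphism of the discriminant algebra of the triple with $F'$.

\begin{lemma}\label{lem:poncelet}
For $P_1\in W_d(F)$ there is a birational automorphism $\iota$ of $W_d$ over $F$ such that $z(P)+z(\iota P)=2z(P_1)$ for all points $P$ of a dense open subset. Consequently, $z(W_d(F))$ is a subgroup of $H^1(F,(\zz/3)_d)$.
\end{lemma}
\begin{proof}
We recall the classical geometry. The dual form of $q_d$ is a linear functional $\ell$ on the six-dimensional space of conics. A triangle is self-polar if and only if $\ell$ is a combination of the evaluations at its vertices, that is, if and only if $\ell$ kills the three-dimensional space of conics through them. Since $\dim\ker\ell=5$, any two self-polar triangles lie on a common conic $\mathcal C$.

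Suppose that the six vertices are distinct and that no three are collinear. Then $\mathcal C$ is unique and isomorphic to $\pp^1$, and $\ell$ induces a functional on binary quartics. A separable binary cubic $f$ defines a self-polar triangle if and only if $\ell$ kills the quartic multiples of $f$. This condition is linear in $f$. So all unramified fibers of the degree $3$ map $\mathcal C\to\pp^1$ defined by the two triangles are self-polar.

Over $\overline F$, every pencil spanned by coprime cubics $f_1,f_2$ arises in this way. Indeed, the complete intersection $\overline F[X,Y]/(f_1,f_2)$ has socle degree $4$. So the nonzero functional on quartics killing the ideal induces a nondegenerate pairing on binary quadratics, and all nondegenerate ternary forms over $\overline F$ are isometric.

It follows that, for a general pair $(P_1,P)$, the map $\mathcal C\to\pp^1$ has four simple branch points. The oriented triangles of the pencil then form an open part of a genus one curve $\Sigma$, the double cover of $\pp^1$ branched at these points. Give $\Sigma$ the origin $P_1$, and let $\iota P$ be the negative of $P$. For a general pair, $\iota P$ lies over an unbranched point different from the one below $P_1$. All these open conditions are invariant under $\SO(q_d)$. By transitivity they hold for the given $P_1$ and the generic point $P$ of $W_d$. The pair $(P_1,\iota P)$ determines the same conic and pencil, and hence determines $P$. So $\iota$ is a birational involution.

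The inertia groups of $\mathcal C\to\pp^1$ are generated by transpositions. Therefore the $(\zz/3)_d$-torsor defining $z$ extends to a geometrically connected \'etale cover of $\Sigma$. After twisting by $-z(P_1)$ it becomes an isogeny, and $z-z(P_1)$ is its connecting homomorphism. This proves the formula at the generic point, and hence on a dense open subset.

By the Cayley parametrization, the orbits of $\SO(q_d)(F)$ in $W_d(F)$ are Zariski dense. So $z(W_d(F))$ is closed under $(a,b)\mapsto2a-b=-a-b$. It contains $0$ by \eqref{eq:ex}, and is thus a subgroup.
\end{proof}

Next we exhibit nonzero elements of this subgroup.

\begin{lemma}\label{lem:seed}
There is $\eta\in K^\times$ with $\eta^2\ne1$ such that, for an indeterminate $t$,
\[
\left[\frac{1+\eta\sqrt t}{1+\sqrt t}\right]\in z\bigl(W_t(K(t))\bigr).
\]
\end{lemma}
\begin{proof}
The conic $3m^2-4=c^2$ has $K$-points, because $-3$ is a square and $-4$ is a sum of two squares. Choose one with $c\neq0$ and $m\ne0,\pm1,\pm2$, and consider the degree $4$ map
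\[
f(X)=X^3\,\frac{(m-1)X+2-m}{(m+2)X-m-1}=1+\frac{(X-1)^2\bigl((m-1)X^2+mX+m+1\bigr)}{(m+2)X-m-1}.
\]
Its ramification type is $(3,1)$ over $0$ and $\infty$, and $(2,1,1)$ over $1$. The quadratic factor has discriminant $4-3m^2=-c^2$. By the Riemann--Hurwitz formula there is exactly one further branch point, which is simple and $K$-rational.

Choose a coordinate $t$ on the target which is $0$ at the branch point $1$ and $\infty$ at the further branch point. The discriminant of the quartic extension is then a constant times $t$, modulo squares. After rescaling $t$, it is $t$. Let $\xi\in H^1(K(t),S_4)$ be the resulting torsor, and let $z_0\in H^1(K(t),(\zz/3)_t)$ be the class of its $S_3$-quotient, defined up to sign.

Put $x=\sqrt t$. The restriction of $z_0$ to $K(x)$ is an element of $K(x)^\times/K(x)^{\times3}$ which is inverted by $x\mapsto-x$. Its divisor modulo $3$ is supported exactly above the two branch points $t_1,t_2$ of order $3$. Hence $t_1$ and $t_2$ split in $K(x)$. After rescaling $x$ we may assume $t_1=1$ and $t_2=\eta^{-2}$, with $\eta\in K^\times$ and $\eta^2\neq1$. Put $v=(1+\eta x)/(1+x)$. For suitable signs of $\eta$ and $z_0$, the restriction of $z_0$ and the function $v/\bar v$ have the same divisor modulo $3$. They then differ by a class in $K^\times/K^{\times3}$ which equals its own inverse, and so is trivial. Thus $z_0=[v]$.

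It remains to show that $\xi$ lifts to $O_1$. The obstruction lies in $\Br(K(t))$ and is unramified away from the branch points. It vanishes over the completions at $t_1$ and $t_2$. Indeed, the decomposition groups there lie in $A_4$ and normalize a subgroup of order $3$, so they have order $3$. It also vanishes over $K((t))$, where the quartic algebra is \eqref{eq:ex} with $d=t$. So the obstruction lies in $\Br(\mathbb A^1_K)=\Br(K)$. As it vanishes over $K((t))$, it is zero.
\end{proof}

We now show that these elements generate a large group. The use of transvections and their ring of multipliers follows the study of subgroups of $\mathrm{GL}_2$ containing a nonsplit torus; cf.\ \cite{Ko}.

\begin{lemma}\label{lem:euclid}
Let $F_0\subseteq F$ be fields, and let $d,\eta\in F_0^\times$ with $d\notin F^{\times2}$ and $\eta^2\ne1$. Let $\mathcal Z\le F'^\times$ be a subgroup containing $F^\times$ and all $(1+\eta\tau\sqrt d)/(1+\tau\sqrt d)$ with $\tau\in F$. Let $R\subseteq F$ be the subring generated by the elements
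\[
e(u)=\frac{\eta^2-1}{1-du^2},\qquad u\in F.
\]
Then for each $f\in F_0[X]$ with $f(0)=1$ there is $\lambda_0\in F_0^\times$ such that $f(\lambda\sqrt d)\in\mathcal Z\cup\{0\}$ for all $\lambda\in\lambda_0R$.
\end{lemma}
\begin{proof}
Let $\mathcal G$ be the group of $F$-linear automorphisms $\gamma$ of $F'$ such that $\gamma(v)/v\in\mathcal Z$ for all $v\ne0$. Write $\gamma_{\beta,\delta}$ for the linear map $1\mapsto1$, $\sqrt d\mapsto\beta+\delta\sqrt d$. By hypothesis $\gamma_{0,\eta}\in\mathcal G$. Hence $\mathcal G$ contains $v\mapsto\gamma_{0,\eta}(wv)/\gamma_{0,\eta}(w)$ for each $w\in F'^\times$. For $w=1+\tau\sqrt d$, a direct computation shows that this map is $\gamma_{\beta,\delta}$ with
\begin{equation}\label{eq:bd}
\beta=-\tau d\,e(\eta\tau),\qquad\delta=\eta^{-1}\bigl(1+e(\eta\tau)\bigr).
\end{equation}

Consider the additive group $\mathfrak a=\{\beta:\gamma_{\beta,1}\in\mathcal G\}$. By conjugation, it is stable under multiplication by $\delta$ whenever $\gamma_{\beta,\delta}\in\mathcal G$. So $\mathfrak a$ is an $R$-module. The commutator of $\gamma_{0,\eta}$ with the map \eqref{eq:bd} for $\tau=1$ gives a nonzero $\beta_0\in\mathfrak a\cap F_0$. Moreover, multiplication by $\sqrt d$ normalizes $\mathcal G$. Writing $(a,b)$ for $a+b\sqrt d$, we conclude that $\mathcal G$ contains
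\begin{equation}\label{eq:moves}
(a,b)\mapsto(a+\beta b,\,b)\quad\text{and}\quad(a,b)\mapsto(a,\,b+\beta a/d)\qquad(\beta\in\mathfrak a).
\end{equation}

Write $f(X\sqrt d)=a(X)+b(X)\sqrt d$, where $a\in F_0[X]$ is even with $a(0)=1$, and $b\in F_0[X]$ is odd. As long as $b\ne0$, the degrees of $a$ and $b$ differ by an odd number $k$. We can then lower the larger degree by subtracting $cX^k$ times the other polynomial, for some $c\in F_0$. This preserves the parities and the condition $a(0)=1$. After finitely many steps we reach $b=0$.

The fraction field of $R\cap F_0$ contains $du^2$ for all $u\in F_0$. It therefore contains all squares of $F_0$, and so equals $F_0$. Choose $0\neq\lambda_0\in R\cap F_0$ such that $\lambda_0c$ and $\lambda_0cd$ lie in $\beta_0R$ for the finitely many $c$ used above. For $\lambda\in\lambda_0R$, all the elements $c\lambda^k$ and $cd\lambda^k$ lie in $\mathfrak a$. So at $X=\lambda$ each step is of the form \eqref{eq:moves}. Thus an element of $\mathcal G$ carries $f(\lambda\sqrt d)$ into $F$, which proves the lemma.
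\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:oct}]
We first treat $O_i$. The kernel of $O_i\to S_4$ is $C_2\times C_{n/3}$, which is cyclic with central $2$-part. By Lemma \ref{lem:twist}, it suffices to construct an $S_4$-torsor over a rational variety $Y$ which lifts to $O_i$ at the generic point, and whose fibers over $F_\sigma$ include the image of $H^1(F_\sigma,O_i)$ for every $\sigma$.

\smallskip
\emph{Step 1: A class which lifts to both $D_n$ and $O_1$.}
Take a flasque resolution
\[
1\to\zz/n\to S\to\Res_{L/K}\Gm\to1,
\]
where $L$ is an \'etale $K$-algebra. Its connecting homomorphism $\partial\colon(L\otimes F)^\times\to H^1(F,\zz/n)$ is onto for $F=F_\sigma$. Reducing the kernel modulo $3$ gives a $\mu_3$-torsor over an open subset of affine space, with trivial fiber over $1$. So there is a polynomial function $\nu$ on $L$, invertible on units and with $\nu(1)=1$, such that $\partial w$ modulo $3$ is the Kummer class of $\nu(w)$. For $w\in(L\otimes F')^\times$, the class $[\nu(w)]$ then lifts to $H^1(F,(\zz/n)_d)$, namely to the corestriction of $\partial w$.

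Let $d,u_1,u_2$ be indeterminates and $\theta$ a generic element of $L$. Put $F_0=K(d,\theta)$ and $F=F_0(u_1,u_2)$, and let $\mathcal Z=\{v\in F'^\times:[v]\in z(W_d(F))\}$. By Lemma \ref{lem:poncelet}, and by Lemma \ref{lem:seed} with $t\mapsto d\tau^2$, the hypotheses of Lemma \ref{lem:euclid} hold. Apply it to $f(X)=\nu(1+X\theta)$, and put
\[
\lambda=\lambda_0\cdot\bigl(e(u_1)-e(u_2)\bigr),\qquad w=1+\lambda\sqrt d\,\theta,\qquad v=\nu(w).
\]
Here $w$ is a unit, because $\lambda$ is transcendental over $F_0$. We obtain $P_1\in W_d(F)$ with $z(P_1)=[v]$.

Let $\mathcal W$ be the total space of the varieties $W_d$, $d\in\Gm$; it is smooth and geometrically irreducible. Let $\mathbb A$ be the affine space with coordinates $\theta,u_1,u_2$. Applying Lemma \ref{lem:poncelet} to $P_1$ and spreading out, we get an isomorphism $\iota\colon\Omega\to\Omega'$ between dense open subsets of $\mathcal W\times\mathbb A$, which preserves $d,\theta,u_1,u_2$. We may assume that $w$ is defined and invertible on these subsets, and that
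\begin{equation}\label{eq:iota}
z+z\circ\iota=2[v]\qquad\text{on }\Omega.
\end{equation}

\smallskip
\emph{Step 2: The family.}
The $2$-Sylow subgroup $Q_{16}$ of $O_1$ has a weakly generic family over some $Y_0$, by Proposition \ref{prop:quat}. Let $\xi_y$, $y\in Y_0$, be the induced $S_4$-torsors. Let $Y_1$ be the variety of triples consisting of $y\in Y_0$, $d\in\Gm$, and an isometry $q_{\xi_y}\cong q_d$.

By \eqref{eq:lift}, after shrinking $Y_0$ we may identify $q_{\xi_y}$ with $q_{d_0}$ for a unit $d_0$ on $Y_0$. A point of $Y_1$ above $y$ is then given by the determinant $c$ of the isometry, which determines $d=d_0/c^2$, and an element of $\SO(q_{d_0})$. So $Y_1$ is smooth and rational.

We have $z=0$ on the image of the natural map $Y_1\to\mathcal W$. Conversely, every point of $\mathcal W(F_\sigma)$ with $z=0$ comes from $Y_1(F_\sigma)$. Indeed, its $S_4$-torsor lifts to a homomorphism into $O_1$ whose image is a $2$-group, and hence is conjugate into $Q_{16}$.

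Let $Y\subseteq Y_1\times\mathbb A$ be the preimage of $\Omega$; Step 3 shows that it is nonempty. Pull back the $S_4$-torsor of $\mathcal W$ along
\[
Y\longrightarrow\Omega\stackrel{\iota}{\longrightarrow}\Omega'\longrightarrow\mathcal W.
\]
Over $K(Y)$, this torsor lifts to $O_1$ by \eqref{eq:lift}. Its $S_3$-quotient has class $2[v]$ by \eqref{eq:iota}, and so lifts to $D_n$. Hence the torsor lifts to the fiber product $O_i$.

\smallskip
\emph{Step 3: The fibers.}
Let $\xi\in H^1(F_\sigma,S_4)$ lift to $O_i$. It is the torsor of some $P\in W_d(F_\sigma)$, and $z(P)$ lifts to $(\zz/n)_d$. We claim that, after moving $P$ slightly in $\mathcal W(F_\sigma)$, there is a point $(P,\theta,u_1,u_2)\in\Omega'(F_\sigma)$ with
\begin{equation}\label{eq:goal}
z(P)=2[v].
\end{equation}
Granting this, \eqref{eq:iota} shows that $z=0$ at the preimage of this point in $\Omega$. That preimage therefore lifts to a point of $Y(F_\sigma)$, at which the fiber is $\xi$.

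Suppose first that $d$ is not a square in $F_\sigma$. Since $\zeta_3\in k_\sigma$ and $\Gamma_{k_\sigma}$ is procyclic, $F_\sigma$ has no $S_3$-extension. So $H^1(F_\sigma,(\zz/3)_d)=0$, and \eqref{eq:goal} is automatic.

Suppose now that $d$ is a square. Then $[\nu(1+\sqrt d\,\theta)]$ is the reduction modulo $3$ of
\[
\partial\bigl((1+\sqrt d\,\theta)/(1-\sqrt d\,\theta)\bigr).
\]
The argument runs through a dense subset of $(L\otimes F_\sigma)^\times$, and $\partial$ is onto. So we can choose $\theta$ with $z(P)=2[\nu(1+\sqrt d\,\theta)]$. This is an open condition on $(P,\theta)$, so we may assume that $\lambda_0$ is defined and nonzero at $(d,\theta)$.

Every $c\in F_\sigma$ of negative valuation is a value of $e$, because $1-(\eta^2-1)/c$ is a square. Every element of $F_\sigma$ is a difference of two such $c$. Hence we can choose $u_1,u_2$ with $\lambda=1$, and then \eqref{eq:goal} holds. This condition is open as well, so it holds at a point of $\Omega'(F_\sigma)$. This proves the claim, and the proposition for $O_i$.

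\smallskip
\emph{Step 4: The groups $T_i$.}
Here we fix $d=1$. A point of $W_1$ is an $A_4$-torsor $\xi$ with an isometry $q_\xi\cong q_1$ of prescribed determinant. The torsors which occur are those lifting to $\SL_2(3)$, and $z$ is their $\zz/3$-quotient. Since $\SL_2(3)\to\zz/3$ splits, there is $P_1\in W_1(K(\theta))$ with $z(P_1)=\partial\theta \bmod 3$. Lemma \ref{lem:poncelet} gives $\iota\colon\Omega\to\Omega'$ as before, now with $\mathbb A$ the space of $\theta$ and with $z+z\circ\iota=2\,\partial\theta \bmod 3$.

Construct $Y$ as in Step 2, with $Q_8$ in place of $Q_{16}$ and with $Y_1=Y_0\times\SO(q_1)$. The resulting $A_4$-torsor lifts to $T_i$ over $K(Y)$. If $P\in W_1(F_\sigma)$ comes from a $T_i$-torsor, then $z(P)=2\,\partial\theta \bmod 3$ has a solution $\theta$, because $\partial$ is onto. As in Step 3, the torsor of $P$ is then a fiber over $Y(F_\sigma)$. We conclude by Lemma \ref{lem:twist}, applied to the kernel $C_2\times C_{n/3}$ of $T_i\to A_4$.
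\end{proof}

\subsection{Nonsolvable groups}
For a prime $p\ge5$, let $\TL_2(p)$ be the preimage of $\PGL_2(p)$ in $\SL_2(\overline\ff_p)$. It consists of the matrices which the $p$-th power map on entries multiplies by $\pm1$. The groups $\SL_2(p)$ and $\TL_2(p)$ satisfy (U1), and their exponents are $(p^3-p)/2$ and $p^3-p$.

\begin{prop}\label{prop:sl}
Let $H$ be $\SL_2(p)$ or $\TL_2(p)$. Then $H$ is weakly generic over $K$ if $\zeta_{\exp H}\in K$, and also if $p=5$ and $\zeta_{15}\in K$.
\end{prop}
\begin{proof}
Suppose $\zeta_{\exp H}\in K$. We use the rigidity method \cite[Chapters 7 and 8]{Se3}. Put $\epsilon=[H:\SL_2(p)]$, choose $\alpha,\beta\in\overline\ff_p^\times$ of orders $\epsilon(p-1)$ and $\epsilon(p+1)$, and let $c=-(\alpha+\alpha^{-1}+\beta+\beta^{-1})$. Then $c\neq0$, because $\alpha^2$ and $\beta^2$ have different orders. The elements
\[
g_1=-\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad g_2=\begin{pmatrix}\alpha&0\\c&\alpha^{-1}\end{pmatrix},\qquad g_3=(g_1g_2)^{-1}
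\]
lie in $H$, and $g_3$ has trace $\beta+\beta^{-1}$. Their orders are $2p$, $\epsilon(p-1)$ and $\epsilon(p+1)$. They generate the preimages of a $p$-Sylow subgroup and of the two maximal tori of $H/\{\pm1\}$. So the groups $\langle g_j\rangle$ represent the conjugacy classes of maximal cyclic subgroups of $H$. By (U1), they are self-centralizing.

Suppose that $g_2'$ and $(g_1g_2')^{-1}$ are conjugate in $H$ to $g_2$ and $g_3$. The traces force the lower left entry of $g_2'$ to be $c$. Its upper left entry and $\alpha$ both lie in $\ff_pc$. So conjugation by exactly one upper unitriangular matrix over $\ff_p$ makes that entry equal to $\alpha$. By trace and determinant, this conjugation carries $g_2'$ to $g_2$.

Let $U=\pp^1_K\setminus\{0,1,\infty\}$. Using the tangential base point at $0$, write $\pi_1(U)=\pi_1(U_{\overline K})\rtimes\Gamma_K$. There are inertia generators with $\gamma_1\gamma_2\gamma_3=1$, such that $\sigma\in\Gamma_K$ sends $\gamma_1$ to $\gamma_1^{\chi(\sigma)}$, and $\gamma_2,\gamma_3$ to conjugates of their $\chi(\sigma)$-th powers. Define $f\colon\pi_1(U_{\overline K})\to H$ by $\gamma_j\mapsto g_j$. We have $\chi(\sigma)\equiv1\bmod\exp H$. By the previous paragraph there is a unique upper unitriangular $u_\sigma\in\SL_2(p)$ with $f(\sigma\gamma\sigma^{-1})=u_\sigma f(\gamma)u_\sigma^{-1}$ for all $\gamma$. By uniqueness, $\sigma\mapsto u_\sigma$ extends $f$ to $\pi_1(U)$. This gives an $H$-torsor over $U$.

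Up to conjugation, its germ at the $j$-th branch point centralizes $g_j$, and so takes values in $\langle g_j\rangle$. It is thus induced from the Kummer torsor of $a_js$, for some $a_j\in K^\times$. Substituting for $s$ the nonzero elements of $sk_\sigma[[s]]$, we obtain all $\langle g_j\rangle$-torsors over $F_\sigma$ as fibers. Every homomorphism $\Gamma_{F_\sigma}\to H$ has abelian, hence cyclic, image. So the family is weakly generic.

Now let $p=5$ and $\zeta_{15}\in K$. The group $\SL_2(5)$ has a faithful two-dimensional representation over $K$. The quotient of its free locus is rational by L\"uroth's theorem, and every $\SL_2(5)$-torsor is a fiber.

It remains to treat $\TL_2(5)=\widehat S_5$. For any finite group $G$, let $V^\circ$ be the free locus of the regular representation, and put $X_G=V^\circ/G$. Then $G$ is weakly generic if and only if some smooth rational variety maps to $X_G$ with dense image on $F_\sigma$-points for all $\sigma$. Indeed, given a weakly generic family $Z\to Y$, the variety $(Z\times V^\circ)/G$ is open in a vector bundle over $Y$, and its $F_\sigma$-points map onto $X_G(F_\sigma)$. The converse holds because every torsor is a fiber of $V^\circ\to X_G$. This criterion depends only on the birational class of $X_G$, and passes to products with affine spaces. By a theorem of Plans \cite[Theorem 11]{Pl}, see also \cite[Theorem 2.5]{KZ}, the function field of $X_{\widehat S_5}$ is purely transcendental over that of $X_{\widehat S_4}$. As $\widehat S_4=O_1$, the assertion follows from Proposition \ref{prop:oct}.
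\end{proof}

\section{Proof of the main result}

We prove the following more precise form of Theorem \ref{thm:main}.

\begin{theorem}\label{thm:strong}
Let $K$ be a number field and $G\ne1$ a finite group. Assume that there is no prime $p\ge7$ for which both of the following hold:
\begin{itemize}
\item $\PSL_2(p)$ is a composition factor of $G$;
\item $K$ contains $\zeta_\ell$ for all primes $\ell\mid p^3-p$, but does not contain $\zeta_{p^3-p}$.
\end{itemize}
Then the following are equivalent:
\begin{itemize}
\item[i)] $\ld_K(G)=1$.
\item[ii)] $\hgd_K(G)=1$.
\item[iii)] Some $K$-regular $G$-extension of $K(t)$ has the Hilbert--Grunwald property.
\item[iv)] $G$ is $K$-unobstructed.
\end{itemize}
The implications {\rm iii)$\Rightarrow$ii)$\Rightarrow$i)$\Leftrightarrow$iv)} hold without the assumption.
\end{theorem}
\begin{proof}
The implications iii)$\Rightarrow$ii)$\Rightarrow$i) follow from the definitions, and i)$\Leftrightarrow$iv) is Theorem \ref{thm:ld}. Assume iv). By Proposition \ref{prop:wg}, it suffices to show that $G$ is weakly generic.

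By the Suzuki--Zassenhaus classification \cite[Theorem IV.6.15]{AM}, a group satisfying (U1) has the form
\[
G\cong C_a\rtimes(C_b\times H),
\]
where $a$, $b$ and $|H|$ are pairwise coprime, and $H$ is trivial, a generalized quaternion $2$-group, $T_i$, $O_i$, $\SL_2(p)$ or $\TL_2(p)$, with $p\ge5$ prime. If $a$ is even, then $C_b\times H$ has odd order, and so centralizes the $2$-part of $C_a$. Two applications of Lemma \ref{lem:twist} therefore reduce us to showing that $H$ is weakly generic.

If $H$ is generalized quaternion, then $K$ is totally imaginary by (U3), and Proposition \ref{prop:quat} applies. In the remaining nontrivial cases, $H$ has a central involution. Then (U2) gives $K(\zeta_\ell)=K(\zeta_2)=K$ for every prime $\ell$ dividing $|H|$. For $H=T_i$ or $O_i$ we get $\zeta_3\in K$, and Proposition \ref{prop:oct} applies. For $H=\SL_2(p)$ or $\TL_2(p)$ we get $\zeta_\ell\in K$ for all primes $\ell\mid p^3-p$. Thus $\zeta_{15}\in K$ if $p=5$, and our assumption gives $\zeta_{p^3-p}\in K$ if $p\ge7$. In both cases Proposition \ref{prop:sl} applies.
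\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Necessity holds by Proposition \ref{prop:nec}, so let $G\neq1$ be $K$-unobstructed. In cases a) and b), the assumption of Theorem \ref{thm:strong} is clearly satisfied. In case c), if $\PSL_2(p)$ is a composition factor of $G$, then $\SL_2(p)\le G$ by the classification. Hence $p^3-p$ divides $|G|$, and the assumption is satisfied again.
\end{proof}

\begin{remark}
To remove the assumption from Theorem \ref{thm:strong}, it would suffice to prove that $\SL_2(p)$ and $\TL_2(p)$, $p\geq 7$, are weakly generic as soon as $K$ contains $\zeta_\ell$ for all primes $\ell\mid p^3-p$. The conjugacy classes of $g_2$ and $g_3$ in Proposition \ref{prop:sl} need not be rational over such a field, so the rigidity argument does not apply in general. We do not know whether iv) implies iii) in these cases.
\end{remark}

\end{document}
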